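\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\bigskip}

\newcommand{\etal}{{\em et al.}}

\begin{document}

\title{One exchange argument gives $O(n^2)$ cover time for the minimum degree local rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each edge of a connected $n$-vertex graph a resistance equal to the smaller of the degrees of its endpoints. David and Feige [2016] proved that the resulting random walk has cover time, and even cyclic cover time, at most $18n^2$. The difficult part of their proof is a three-stage construction of a light spanning tree. We replace this construction by one exchange argument in a minimum spanning tree, summed over the vertices. The bound improves to $6n^2$, and the constant in their spanning tree lemma improves from $9$ to $3$, which is optimal. The only result we use without proof is the formula for the mean return time of a finite Markov chain.
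\end{abstract}

\section{Introduction}

Throughout, $G=G(V,E)$ is a simple connected graph on $n\ge 2$ vertices. We write $N(v)$ for the set of neighbors of $v$, $d(v)=|N(v)|$ for its degree, and $N[v]=N(v)\cup\{v\}$ for its closed neighborhood. A {\em conductance function} gives each edge $e$ a number $c(e)>0$, and $r(e)=1/c(e)$ is the {\em resistance} of $e$. The associated random walk steps from $v$ to $u\in N(v)$ with probability $c(u,v)/c(v)$, where $c(v)=\sum_{x\in N(v)}c(x,v)$. The walk is {\em simple} if all conductances are equal. We use the following quantities.

\begin{itemize}
\item The {\em hitting time} $H[u,v]$ is the expected time at which a walk from $u$ first visits $v$. The {\em commute time} is $C[u,v]=H[u,v]+H[v,u]$.

\item The {\em cover time} $COV[G,c]$ is the expected time by which every vertex has been visited, maximized over the starting vertex.

\item The {\em cyclic cover time} $CYC[G,c]$ is the minimum of
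$$H[v_1,v_2]+\cdots+H[v_{n-1},v_n]+H[v_n,v_1]$$
over all orderings $v_1,\ldots,v_n$ of $V$.
\end{itemize}

A cyclic order can be followed from any starting vertex, so $COV[G,c]\le CYC[G,c]$.

The {\em minimum degree weighting scheme} of Abdullah, Cooper and Draief~\cite{ACD} sets $r(u,v)=\min[d(u),d(v)]$. They conjectured that its cover time is $O(n^2)$ on every connected graph. David and Feige~\cite{DF} settled the conjecture by proving that $CYC[G,c]\le 18n^2$. In this paper we give a much shorter proof of their theorem.

\subsection{Related work}

Aleliunas \etal{}~\cite{AKLLR} introduced the method of bounding the cover time by the sum of commute times over a spanning tree. For simple walks, Kahn \etal{}~\cite{KLNS} used it to obtain an $O(n^2)$ bound on regular graphs, and Coppersmith \etal{}~\cite{CFS} used it to determine the cyclic cover time from the degree sequence, up to a constant factor. Ikeda \etal{}~\cite{IKY} showed that the local rule $r(u,v)=\sqrt{d(u)d(v)}$ gives cover time $O(n^2\log n)$ on all connected graphs, and the same bound for the minimum degree scheme appears in~\cite{ACD}.

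The only earlier proof of the quadratic bound that we know of is that of David and Feige. (Our comparisons refer to the arXiv version of~\cite{DF}.) They build a spanning tree in three stages. The first grows a greedy directed forest from edges that pass a threshold test. The second merges its trees, by an induction with several cases, until each is large relative to the degrees of its vertices. The third joins the resulting components. We keep their reduction to a spanning tree lemma, their normalized weights $\rho$, and the idea of charging a tree edge to its endpoint farther from the root. None of the three stages is needed.

The exchange that we use is of a kind familiar from cooperative game theory. In Bird's rule~\cite{Bird}, each vertex of a rooted minimum spanning tree pays for the edge to its parent. No set of vertices then pays more than it would cost to connect that set to the root on its own, since otherwise replacing its parent edges would give a cheaper tree (see also Granot and Huberman~\cite{GH}). Our contribution is to apply such an exchange to each closed neighborhood, and to observe that the sum of the resulting inequalities gives the lemma of David and Feige.

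\subsection{Our results}

\subsubsection{Main results}

We prove the theorem of~\cite{DF} with $6$ in place of $18$.

\begin{thm}
\label{thm:upper}
Under the minimum degree weighting scheme, every connected graph $G$ on $n$ vertices satisfies $CYC[G,c]<6n^2$.
\end{thm}

Let $r(u,v)=\min[d(u),d(v)]$. Following~\cite{DF}, call a function $w$ on the edges {\em feasible} if
\begin{itemize}
\item $0\le w(e)\le r(e)$ for all $e\in E$, and
\item $\sum_{e\in E} w(e)/r(e)=n-1$.
\end{itemize}

The next lemma is proved in~\cite{DF} with the bound $9n$.

\begin{lemma}
\label{lem:main}
If $w$ is feasible, then $G$ has a spanning tree $T$ with $\sum_{e\in T}w(e)\le 3n-2$.
\end{lemma}

In fact, any minimum spanning tree for the ratios $w(e)/r(e)$ will do.

\subsubsection{Additional results}

Two examples show that the constant $3$ in Lemma~\ref{lem:main} cannot be lowered, and that the constant $6$ in Theorem~\ref{thm:upper} cannot be lowered below $4$. They play no part in the proof of the theorem.

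\begin{proposition}
\label{pro:lower}
Let $n=q^2$ for an integer $q\ge 2$.
\begin{enumerate}
\item Some connected $n$-vertex graph has a feasible $w$ under which every spanning tree weighs at least $3(q-1)^2=(3-o(1))n$.
\item Some $n$-vertex tree has cyclic cover time at least $4q^2(q-1)^2=(4-o(1))n^2$ under the minimum degree weighting scheme.
\end{enumerate}
\end{proposition}

\section{Preliminaries}
\label{sec:preliminaries}

The facts in this section are standard, and are also used in~\cite{DF}. We derive them from the {\em return time formula} (see~\cite[Chapter~2]{AF}): in a finite irreducible Markov chain with stationary distribution $\pi$, the expected time to return to a state $x$ is $1/\pi(x)$.

For an arbitrary conductance function $c$, put
$$K=\sum_{v\in V}c(v)=2\sum_{e\in E}c(e) \qquad\mbox{and}\qquad R(u,v)=\frac{C[u,v]}{K}.$$
By~\cite{CRRST}, $R$ is the effective resistance, though we do not need this interpretation. The inequality in the next proposition goes back to~\cite{AKLLR}, and the identity is Foster's theorem~\cite{foster,tetali}.

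\begin{proposition}
\label{pro:R}
Every edge $e$ satisfies $0\le R(e)\le r(e)$, and $\sum_{e\in E}R(e)/r(e)=n-1$.
\end{proposition}

\begin{proof}
The directed edges traversed by the walk form an irreducible Markov chain, in which $v\to u$ has stationary probability $c(u,v)/K$. From the end of one traversal of $v\to u$ to the end of the next, the walk goes from $u$ to $v$ and back to $u$. Hence $C[u,v]\le K/c(u,v)$, that is, $R(u,v)\le r(u,v)$.

The walk itself has stationary distribution $\pi(v)=c(v)/K$. Conditioning the return time to $v$ on the first step gives
$$\frac{K}{c(v)}=1+\sum_{u\in N(v)}\frac{c(u,v)}{c(v)}H[u,v].$$
Multiplying by $c(v)/K$ and summing over $v$, we get $n=1+\sum_{e\in E}c(e)R(e)$.
\end{proof}

Next we recall the spanning tree bound of~\cite{AKLLR}. A depth-first tour of a spanning tree $T$ crosses each of its edges once in each direction. Order the vertices by first appearance in the tour. The triangle inequality $H[x,z]\le H[x,y]+H[y,z]$ then gives
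\begin{equation}\label{eq:ST}
CYC[G,c]\le\sum_{(u,v)\in T}C[u,v]=K\sum_{e\in T}R(e).
\end{equation}

\subsection{The minimum degree weighting scheme}

For this scheme, Proposition~\ref{pro:R} says exactly that $R$ is feasible. Moreover, as observed in~\cite{ACD}, the total conductance is linear in $n$:
\begin{equation}\label{eq:K}
K=2\sum_{(u,v)\in E}\frac{1}{\min[d(u),d(v)]}\le 2\sum_{(u,v)\in E}\left(\frac{1}{d(u)}+\frac{1}{d(v)}\right)=2n.
\end{equation}

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:mainproof}

We begin with Lemma~\ref{lem:main}.
\medskip

\begin{proof}
Put $\rho(e)=w(e)/r(e)$, so that $0\le\rho(e)\le 1$ and $\sum_{e\in E}\rho(e)=n-1$. Let $T$ be a spanning tree of minimum $\rho$-weight, rooted at any vertex $s$. For $v\ne s$, let $e_v$ be the edge from $v$ to its parent, and let $a(v)=\rho(e_v)$. Set $a(s)=0$. We claim that for every vertex $u$,
\begin{equation}\label{eq:exchange}
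\sum_{v\in N[u]}a(v)\;\le\;1+\sum_{v\in N(u)}\rho(u,v).
\end{equation}

Let $z$ be a vertex of $N[u]$ of least depth in $T$. (In particular, $z=s$ if $s\in N[u]$.) Delete from $T$ the edges $e_v$ with $v\in N[u]\setminus\{z\}$, and then add all edges of $G$ incident with $u$. The new graph is connected. Indeed, from any vertex we can follow undeleted parent edges until we reach $s$ or $N[u]$. The added edges join all of $N[u]$ to $z$. Finally, the path in $T$ from $z$ to $s$ is intact, because no proper ancestor of $z$ lies in $N[u]$.

The new graph therefore contains a spanning tree. As $\rho\ge0$ and $T$ has minimum weight, the $\rho$-weight deleted is at most the $\rho$-weight added:
$$\sum_{v\in N[u]\setminus\{z\}}a(v)\le\sum_{v\in N(u)}\rho(u,v).$$
Since $a(z)\le 1$, this proves~(\ref{eq:exchange}).

Now sum~(\ref{eq:exchange}) over all $u\in V$. A vertex $v$ lies in $d(v)+1$ closed neighborhoods and an edge has two endpoints, so
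$$\sum_{v\in V}(d(v)+1)\,a(v)\;\le\; n+2\sum_{e\in E}\rho(e)\;=\;3n-2.$$
The edges of $T$ are the $e_v$ with $v\neq s$, and $w(e_v)=r(e_v)a(v)\le d(v)a(v)$. Hence $\sum_{e\in T}w(e)\le 3n-2$.
\end{proof}

Theorem~\ref{thm:upper} follows at once.
\medskip

\begin{proof}
By Proposition~\ref{pro:R}, Lemma~\ref{lem:main} applies to $w=R$. Let $T$ be the tree that it provides. Inequalities~(\ref{eq:ST}) and~(\ref{eq:K}) give
$$CYC[G,c]\le K\sum_{e\in T}R(e)\le 2n(3n-2)<6n^2.$$
\end{proof}

\section{Optimality of the constants}
\label{sec:optimality}

We prove Proposition~\ref{pro:lower}. The first graph is a variant of the necklace of cliques, a standard example for slow walks on regular graphs (see~\cite{AF}).
\medskip

\begin{proof}
For part~1, take $q$ disjoint cliques on $q$ vertices each, and link them in a chain by $q-1$ bridges. Set $w(e)=r(e)$ on the bridges and $w(e)=\frac{2}{q}r(e)$ on the clique edges. The ratios $w(e)/r(e)$ lie in $[0,1]$ and sum to $(q-1)+q\binom{q}{2}\frac{2}{q}=n-1$, so $w$ is feasible. A spanning tree consists of all $q-1$ bridges and $q(q-1)$ clique edges. Every edge has $r(e)\ge q-1$, so the tree weighs at least
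$$(q-1)\left((q-1)+q(q-1)\cdot\frac{2}{q}\right)=3(q-1)^2.$$

For part~2, first let $G$ be any tree. The $n-1$ ratios $R(e)/r(e)$ are at most $1$ and sum to $n-1$, so $R=r$ on every edge. Also, $H[x,y]$ is the sum of the hitting times along the directed edges of the path from $x$ to $y$. For any cyclic order, the paths between consecutive vertices together cross every edge in both directions. Therefore
$$CYC[G,c]\ge\sum_{(u,v)\in E}C[u,v]=K\sum_{e\in E}r(e).$$
Now let $G$ be a path on $q$ vertices with $q-1$ new leaves attached to each of them. The $q(q-1)$ leaf edges have resistance $1$, and the $q-1$ path edges have resistance at least $q$. Thus both $K$ and $\sum_{e\in E}r(e)$ are at least $2q(q-1)$, and $CYC[G,c]\ge 4q^2(q-1)^2$.
\end{proof}

The best constant in Theorem~\ref{thm:upper} thus lies between $4$ and $6$. We have not determined it.

\end{document}
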